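\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.95in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Fast}{\mathrm{F}^{\ast}}
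\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\nc}{\mathbf{nC}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\K}{\mathfrak{K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[The Frattini subgroup and lattice complements]{On the Frattini subgroup and lattice complements in a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aivazidis and Ballester-Bolinches gave a criterion for all quotients of a finite group to have trivial Frattini subgroup. We show that the same hypothesis forces every soluble subgroup of every quotient to have a complement in the subgroup lattice, and we determine exactly which non-abelian composition factors may be allowed as well. We also prove that the subgroup lattice of a finite group is complemented if and only if each normal subgroup has a complement. This extends to all finite groups the theorems of Zacher for soluble groups and of Costantini and Zacher for simple groups.
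\end{abstract}
\maketitle

\section{Introduction and statement of results}

Throughout, all groups are finite. Our subject is the extent to which the absence of Frattini chief factors forces arbitrary subgroups to have complements.

A group $G$ is $\Phi$-free if $\Phi(G)=1$. As in~\cite{AB}, let $\B$ be the class of groups all of whose quotients are $\Phi$-free. Equivalently, $G\in\B$ if every abelian normal subgroup of every quotient of $G$ has a complement. Aivazidis and Ballester-Bolinches proved the following reduction theorem, where $\Fast(G)$ is the generalised Fitting subgroup.

\begin{theorem}[{\cite[Theorem A]{AB}}]\label{old}
If $G$ is $\Phi$-free and $G/N$ is $\Phi$-free whenever $\Fast(G)\leq N\lhd G$, then $G\in\B$.
\end{theorem}

A \emph{lattice complement} of a subgroup $U$ of $G$ is a subgroup $V$ with $U\cap V=1$ and $\langle U,V\rangle=G$. When $U$ is normal this is a complement in the usual sense. Let $\mathcal S$ be the class of non-abelian simple groups $S$ such that $\Aut(S)$ splits over $S$. Its members were determined by Lucchini, Menegazzo and Morigi~\cite{LMM}. Our first main result keeps the hypothesis of Theorem~\ref{old} and removes both ``abelian'' and ``normal'' from its conclusion.

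\begin{theoremA}
Suppose that $G$ is $\Phi$-free and that $G/N$ is $\Phi$-free whenever $\Fast(G)\leq N\lhd G$. Then, in every quotient of $G$, every subgroup whose non-abelian composition factors lie in $\mathcal S$ has a lattice complement. In particular, every soluble subgroup has one. The statement becomes false if any further non-abelian simple group is added to $\mathcal S$.
\end{theoremA}

Theorem~\ref{old} is the case of the subgroups $\Phi(G/N)$. It was used in~\cite[Theorem B]{AB} to extend work of Doerk on the class $\FF$ of groups $G$ with $\Phi(G/N)=\Phi(G)N/N$ for all $N\lhd G$. There it is shown that $\FF=E_\Phi\B=\mathfrak N\B$, where $\mathfrak N$ is the class of nilpotent groups. Theorem~A adds the following description.

\begin{corollary}\label{corF}
A group $G$ lies in $\FF$ if and only if, for every $N\lhd G$ and every soluble subgroup $U/N$ of $G/N$, there is a subgroup $V\geq N$ with $\langle U,V\rangle=G$ and $U\cap V\leq\Phi(G)N$.
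\end{corollary}

It remains to decide when \emph{all} subgroups have lattice complements. Groups with this property are called \emph{K-groups}, and we write $\K$ for their class. A K-group is an $\nc$-group in the sense of Christensen~\cite{Chr}, that is, each of its normal subgroups has a complement. So $\K\subseteq\nc\subseteq\B$. Zacher's description of the soluble K-groups~\cite{Zac} shows that the three classes have the same soluble members, while $\Aut(\Alt(6))$ lies in $\B$ but not in $\nc$.

Every simple group is trivially an $\nc$-group. Previato~\cite{Pre} proved that the alternating, projective special linear and Suzuki groups are K-groups, and Costantini and Zacher~\cite{CZ} proved this for all simple groups. We know of no earlier characterisation of K-groups in general. Our second main result provides one.

\begin{theoremB}\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
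\item For a group $G$ the following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $G$ is a K-group.
\item $G$ is an $\nc$-group.
\item $G$ has a chief series all of whose factors are complemented.
\item $G$ is $\Phi$-free, $G$ splits over $\Fast(G)$, and $G/\Fast(G)$ is a K-group.
\end{enumerate}
\item The class $\K$ is a subnormally closed formation, and $E_\Phi\K=\mathfrak N\K$ is the smallest saturated formation containing it.
\end{enumerate}
\end{theoremB}

Both theorems come from one result, in which nothing is assumed about $G$.

\begin{theoremC}
Let $1=G_0<G_1<\dots<G_r=G$ be a chief series of a group $G$, and let $U\leq G$. Suppose that for each $j$ at least one of the following holds:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $G_j/G_{j-1}$ is complemented in $G/G_{j-1}$;
\item $(U\cap G_j)G_{j-1}/G_{j-1}$ contains no non-trivial normal subgroup of $G_j/G_{j-1}$.
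\end{enumerate}
Then $U$ has a lattice complement in $G$.
\end{theoremC}

The proof uses the classification of the finite simple groups. The idea of conjugating a subgroup out of a maximal subgroup and looking for the complement inside the latter goes back to~\cite{Pre,CZ}. We do not use the results of those papers, and we obtain them again as special cases. A chief factor $S^n$ brings two further difficulties: the automorphisms induced on $S$ need not split over $S$, and the $n$ projections of a subgroup must be complemented simultaneously. Both are dealt with in Section~\ref{adm}.

\section{Notation and Preliminaries}

We follow~\cite{DH} for classes of groups and~\cite{Atlas} for group structures. A subgroup of $Y$ is \emph{core-free in $Y$} if it contains no non-trivial normal subgroup of $Y$. Recall that an abelian chief factor is complemented precisely when it is not Frattini. Three standard facts will be needed; for the first two see~\cite[Section 3.2]{DM} and~\cite{Sco}, while the third follows from Maschke's theorem.

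\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $X$ is primitive on $\Omega$, then every $X$-invariant directed graph on $\Omega$ with an arc between distinct points is strongly connected.
\item A subdirect subgroup of $S^n$, where $S$ is non-abelian simple, is a direct product of full diagonal subgroups whose supports partition the coordinates.
\item An abelian $p'$-group acting faithfully on an elementary abelian $p$-group has a regular orbit.
\end{enumerate}
\end{lemma}

The next two lemmas find a point which is moved by a given subgroup and whose stabiliser in that subgroup is small.

\begin{lemma}\label{point}
Let $X$ be primitive on $\Omega$, and let $Y\lhd X$ be faithful on $\Omega$. Suppose that $1\neq K_\alpha\leq Y$ and $K_\alpha\lhd X_\alpha$, and put $K_{\alpha^x}=K_\alpha^x$ for $x\in X$. If $1\neq P\leq Y$ and $P$ does not contain every $K_\beta$, then $P$ moves some point $\beta$ with $K_\beta\nleq P$.
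\end{lemma}
\begin{proof}
Otherwise $\Sigma=\{\beta:K_\beta\leq P\}$ contains every point moved by $P$, and in particular is non-empty. Draw an arc from $\beta$ to $\gamma$ when $K_\beta$ moves $\gamma$. This graph is strongly connected by Lemma~\ref{facts}(i). An arc starting in $\Sigma$ ends at a point moved by $P$, hence in $\Sigma$. Thus $\Sigma=\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{affine}
Let $Y=A\rtimes L$, where $A$ is a faithful irreducible $\mathbb F_pL$-module. If $1\neq R\leq Y$ and $A\nleq R$, then there is $a\in A$ such that $R\nleq L^a$ and $R\cap L^a$ is core-free in $L^a$.
\end{lemma}
\begin{proof}
Let $Y$ act on $A$ by affine maps, so that $L^a$ is the stabiliser of $a$. Call $a$ bad if $R\cap L^a$ is not core-free in $L^a$. If no point is bad, any point moved by $R$ will do.

Suppose that $a$ is bad, say $1\neq K\lhd L^a$ and $K\leq R$. Put $W=R\cap A$. Then $R$ acts on the affine space $A/W$, which has more than one point. We have $C_A(K)=1$, and $A$ is a completely reducible $K$-module by Clifford's theorem. Hence $Wa$ is the only point of $A/W$ fixed by $K$. Since $WK=R\cap AK$ is normal in $R$, it follows that $Wa$ is the unique fixed point of $R$ on $A/W$. So all bad points lie in the one coset $Wa$, and any point outside it has the required properties.
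\end{proof}

Finally we record a form of the construction of Gross and Kov\'acs~\cite{GK}. Let $N=S_1\times\dots\times S_n$ be a non-abelian minimal normal subgroup of $G$, with simple factors $S_k$. Choose $t_k\in G$ with $S_1^{t_k}=S_k$ and $t_1=1$. For $x=(x_1,\dots,x_n)\in N$ put $\rho_k(x)=t_kx_kt_k^{-1}\in S_1$.

\begin{lemma}\label{induce}
Suppose that $C_G(S_1)\leq V_1$ and $V_1S_1=N_G(S_1)$ for a subgroup $V_1$, and put $E=V_1\cap S_1$. Then $G$ has a subgroup $V$ such that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $VN=G$ and $V\cap N=\{x\in N:\rho_k(x)\in E\text{ for all }k\}$;
\item $V_1=N_V(S_1)C_G(S_1)$, and $t_kv\in V_1$ whenever $v\in V$ and $S_k^v=S_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S_k^g=S_{kg}$ and let $V=\{g\in G:t_kgt_{kg}^{-1}\in V_1\text{ for all }k\}$. This set is closed under products, so it is a subgroup. For $x\in N$ we have $t_kxt_k^{-1}\in C_G(S_1)\rho_k(x)$, which gives the description of $V\cap N$. Given $g\in G$, choose $x\in N$ with $\rho_k(x)t_kgt_{kg}^{-1}\in V_1$ for all $k$. Then $xg\in V$, so $VN=G$.

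The last assertion of (ii) holds by definition, and it gives $N_V(S_1)\leq V_1$. As $N_G(S_1)=N_V(S_1)N$, Dedekind's lemma yields $V_1=N_V(S_1)(V_1\cap N)\leq N_V(S_1)EC_G(S_1)$. Since $E\leq N_V(S_1)$, we are done.
\end{proof}

\section{Admissible groups}\label{adm}

Let $Y\lhd X$. We say that a finite family $(P_k)$ of subgroups of $Y$ is \emph{complemented in $(X,Y)$} if there are $V\leq X$ and $y_k\in Y$ such that
\[
V\cap P_k^{y_k}=1\ \text{ for all }k,\qquad X=\langle V,\,P_1^{y_1},\,P_2^{y_2},\dots\rangle .
\]
In that case $X=VY$. The pair $(X,Y)$ is \emph{admissible} if every finite family of core-free subgroups of $Y$ is complemented in it. The group $Y$ is \emph{admissible} if $(X,Y)$ is admissible for every $X$ in which $Y$ is normal.

We may always replace the $P_k$ independently by $Y$-conjugates and discard the trivial ones. The empty family is complemented by $V=X$, so abelian groups are admissible. The aim of this section is to show that simple groups are admissible.

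\begin{lemma}\label{reduce}
Let $Y\lhd X$, and let $(P_k)$ be a finite family of subgroups of $Y$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Suppose that $X_1\leq X$ and the $P_k$ together generate $X$. If $(P_k\cap X_1)$ is complemented in $(X_1,Y\cap X_1)$, then $(P_k)$ is complemented in $(X,Y)$.
\item Suppose that $C\lhd X$ meets every $P_k$ trivially. If $(P_kC/C)$ is complemented in $(X/C,YC/C)$, then $(P_k)$ is complemented in $(X,Y)$. In particular, a quasi-simple group $Y$ is admissible if $Y/\Z(Y)$ is.
\item Let $X_1$ be maximal in $X$. Suppose that $Y_1=Y\cap X_1$ is core-free in $Y$ and has a unique minimal normal subgroup. If $(X_1,Y_1)$ is admissible, then so is $(X,Y)$.
\item Let $Y=A\rtimes L$ be as in Lemma~\ref{affine}, with $L\neq1$ and $X=AN_X(L)$. If $L$ is admissible, then so is $(X,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $V\leq X_1$ and $y_k\in Y\cap X_1$ for the family $(P_k\cap X_1)$. Then $V\cap P_k^{y_k}=1$. The subgroup generated by $V$ and the $P_k^{y_k}$ contains $X_1$, hence every $P_k$, so it is $X$.

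(ii) Take the preimage of a subgroup that works in $X/C$. If $Y$ is quasi-simple, then a core-free subgroup meets $C=\Z(Y)$ trivially and has proper image in $Y/C$.

(iii) The group $Y$ is faithful and transitive on the cosets of $X_1$. Apply Lemma~\ref{point}, with $K_\alpha$ the minimal normal subgroup of $Y_1$. It shows that every non-trivial core-free subgroup of $Y$ has a conjugate $P$ with $P\nleq X_1$ and $P\cap Y_1$ core-free in $Y_1$. Now use (i).

(iv) Here $L=N_Y(L)$ is maximal in $Y$. So Lemma~\ref{affine} allows us to use (i) with $X_1=N_X(L)$.
\end{proof}

\begin{lemma}\label{lines}
Let $q$ be a power of a prime $p$, let $t\in\{1,3\}$, and let $S=S_1\times\dots\times S_t$ with $S_s=\PSL_2(q)$. Suppose that $S\leq Y\leq\PGL_2(q)^t$ and $Y\lhd X\leq\mathrm{P\Gamma L}_2(q)\wr\Sym(t)$. If $t=3$, assume that $X$ is transitive on the factors, and that either $q>3$, or $q=3$ and $X\geq\PGL_2(3)^3$. Then every finite family of subgroups of $Y$, none of which contains a factor $S_s$, is complemented in $(X,Y)$.
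\end{lemma}
\begin{proof}
Let $X$ act on the product of $t$ projective lines. For a point $\alpha=(\alpha_s)$, let $Q_{\alpha_s}$ be the Sylow $p$-subgroup of $S_s$ fixing $\alpha_s$, and put $Q=\prod_sQ_{\alpha_s}$. Then $X_\alpha=Q\rtimes D$, where $D$ fixes $\alpha$ and a point differing from $\alpha$ in every coordinate. The group $T=D\cap Y$ is an abelian $p'$-group.

A subgroup properly containing $X_\alpha$ contains two Sylow $p$-subgroups of some $S_s$, hence $S_s$, hence $S$. So $X_\alpha$ is maximal in $X$. Each $Q_{\alpha_s}$ is irreducible under $D\cap S$, because the squares span $\mathbb F_q$ additively. If $t=3$, these three modules have different kernels in $D\cap\PGL_2(q)^3$ and are permuted transitively by $D$. Thus $D$ is irreducible on $Q$, and so it is maximal in $X_\alpha$.

Let $1\neq P\leq Y$ contain no $S_s$. Each line has at most one point $\beta$ with $Q_\beta\leq P$, and if it has one then $P$ moves all its other points. After conjugating $P$ we may therefore assume that $P$ moves $\alpha$ and contains no $Q_{\alpha_s}$. Put $R=P\cap X_\alpha$ and $R_0=R\cap Q$. Conjugating by an element of $Q$, we may assume that $R=R_0T_1$ with $T_1\leq T$. If $1\neq x\in T_1$ then $[Q,x]$ contains some $Q_{\alpha_s}$, so $T_1$ is faithful on $Q/R_0$. For $uR_0$ in a regular orbit we get $R\cap T^u=1$. After one more conjugation, $P\nleq X_\alpha$ and $P\cap D=1$.

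Do this for each non-trivial member $P_k$ of the family. If every $P_k\cap X_\alpha$ is trivial take $V=X_\alpha$, and otherwise take $V=D$.
\end{proof}

\begin{lemma}\label{small}
The following groups are admissible: Frobenius groups with kernel of prime order, $7^2{:}\SL_2(7)$, $G_2(2)$, ${}^2F_4(2)$, and $\Sp_{2n}(2)$ for $n\geq2$.
\end{lemma}
\begin{proof}
In the first two cases the complements to the minimal normal subgroup are conjugate. They are admissible, being either cyclic or $\SL_2(7)$, to which Lemmas~\ref{reduce}(ii) and~\ref{lines} apply. So the Frattini argument and Lemma~\ref{reduce}(iv) give the result.

The other groups $Y$ have trivial centre, so by Lemma~\ref{reduce}(ii) we may assume that $X\leq\Aut(Y)$. Then either $X=Y$, or $Y=\Sp_4(2)\cong\Sym(6)$ and $X=\Aut(Y)$. If $X=Y$, apply Lemma~\ref{reduce}(iii) along the following chains of maximal subgroups (see~\cite{Atlas,Wil}):
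\begin{gather*}
G_2(2)>\PGL_2(7),\qquad {}^2F_4(2)>13{:}12,\\
\Sp_{2n}(2)>\mathrm O^-_{2n}(2)>2^{2n-2}{:}\mathrm O^-_{2n-2}(2)>\mathrm O^-_{2n-2}(2)>\dots>\mathrm O^-_4(2)\cong\Sym(5)>5{:}4 .
\end{gather*}
The last terms are covered by Lemma~\ref{lines} and the previous paragraph. If $X=\Aut(\Sym(6))$, the normaliser of a Sylow $5$-subgroup is maximal in $X$ and meets $Y$ in $5{:}4$, so Lemma~\ref{reduce}(iii) applies again.
\end{proof}

We turn to the simple groups $S$ of Lie type, in characteristic $p$. We regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and we treat ${}^2F_4(2)'$ with the sporadic groups. Write $\widehat S$ for the group of inner-diagonal automorphisms of $S$. ``Rank'' means the rank of the $BN$-pair. Call $S$ \emph{special} if it is one of
\[
\Sp_{2n}(2^f)\ (n\geq2),\quad F_4(2^f),\quad {}^2F_4(2^f),\quad G_2(2^f),\quad G_2(3^f).
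\]

Suppose that $S$ is neither special nor $\PSL_2(q)$, and let $S\leq Y\leq\widehat S$. Let $M=Q\rtimes L$ be a Levi decomposition of a maximal parabolic subgroup of $Y$ of one of the following kinds.
\begin{enumerate}[(a)]
\item $S$ is classical, and $M$ stabilises a $1$-space of the natural module, singular if there is a form.
\item $S$ is exceptional of rank at least $2$, or is $\POm_8^+(q)$, and $M$ is the normaliser of a long root subgroup.
\item $S$ is ${}^2B_2(q)$ or ${}^2G_2(q)$, and $M$ is a Borel subgroup.
\end{enumerate}
We use the following standard properties; see~\cite[Sections 3 and 4]{CKS}, \cite{ABS} and~\cite[Section 2.6]{GLS}.
\begin{enumerate}[label={(P\arabic*)}]
\item $Q/\Phi(Q)$ is a faithful irreducible $\mathbb F_pL$-module.
\item If the rank is $1$ then $L$ is abelian. Otherwise $Z=\Z(L)$ is a $p'$-group and $S_0\leq L/Z\leq\widehat{S_0}$, where $S_0=O^{p'}(L/Z)$. For $\POm_8^+(q)$ in case (b) we have $S_0=\PSL_2(q)^3$ and $\widehat{S_0}=\PGL_2(q)^3$. In all other cases $S_0$ is simple of Lie type, or is $\PSL_2(2)$, $\PSL_2(3)$ or $\PSU_3(2)$. The last occurs only for $S=\PSU_5(2)$.
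\item Let the rank be at least $2$ and let $B\leq M$ be a Borel subgroup. The minimal parabolic subgroup $M_0>B$ not contained in $M$ has Levi factor of type $A_1$.
\end{enumerate}

\begin{lemma}\label{parabolic}
In this situation, every non-trivial subgroup of $Y$ not containing $S$ has a $Y$-conjugate $P$ such that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $P\nleq M$;
\item $P\cap L$ is core-free in $L$;
\item either $P\cap M=1$ or $\langle P\cap M,L\rangle=M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the given subgroup and let $\Omega$ be the set of cosets of $M$ in $Y$. Write $\alpha$ for the point fixed by $M$, and $Q_\beta$ for the unipotent radical of $Y_\beta$. The $Q_\beta$ generate $S$. So by Lemma~\ref{point} the set
\[
\mathcal G=\{\beta\in\Omega: P\text{ moves }\beta\text{ and }Q_\beta\nleq P\}
\]
is non-empty. We claim that some $\beta\in\mathcal G$ satisfies $P_\beta=1$ or $P_\beta\nleq\Phi(Q_\beta)$. Assume on the contrary that
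\begin{equation}\label{deep}
1\neq P_\beta\leq\Phi(Q_\beta)\quad\text{for all }\beta\in\mathcal G.
\end{equation}

Suppose first that the rank is at least $2$. Call the $Y$-translates of the orbit $\alpha^{M_0}$ \emph{lines}. By (P3), $M_0$ acts on this orbit as on a projective line. The group $Q$ induces on it an elementary abelian root group, regular on the points other than $\alpha$. Hence every line $\ell$ has at least three points, and for $\beta\in\ell$ the group $Q_\beta$ stabilises $\ell$ and is transitive on $\ell\setminus\{\beta\}$, while $\Phi(Q_\beta)$ fixes $\ell$ pointwise. In particular, two points lie on at most one line.

No line $\ell$ meets $\mathcal G$ in exactly one point. Indeed, let $\beta\in\ell\cap\mathcal G$. If $Q_\gamma\leq P$ for some $\gamma\in\ell$, then $\ell\setminus\{\gamma\}$ lies in the $P$-orbit of $\beta$, hence in $\mathcal G$. If there is no such $\gamma$ and $\ell\cap\mathcal G=\{\beta\}$, then $P$ fixes all the other points of $\ell$. But then $P$ stabilises $\ell$ and fixes $\beta$, which is false.

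Choose $x\neq1$ in $P_\beta$ for some $\beta\in\mathcal G$, and let $\mathcal E$ be the set of points of $\mathcal G$ fixed by $x$. For $\gamma\in\mathcal E$ we have $x\in\Phi(Q_\gamma)$ by \eqref{deep}, so $x$ fixes every line through $\gamma$ pointwise. Hence no line meets $\mathcal E$ in exactly one point.

Each chamber of the building of $Y$, that is, each Borel subgroup, fixes a unique point of $\Omega$. The chambers of a panel of type $M_0$ correspond to the points of a line, and the chambers of any other panel all give the same point. Let $\mathcal C$ be the set of chambers whose point lies in $\mathcal E$. Then no panel contains exactly one member of $\mathcal C$. Fix $c\in\mathcal C$ and take $d\in\mathcal C$ as far from $c$ as possible. If $d$ were not opposite to $c$, it would be the unique chamber nearest to $c$ in one of its panels, and that panel would contain a more distant member of $\mathcal C$. So $c$ and $d$ are opposite, and their unipotent radicals meet trivially. Both radicals contain $x$, a contradiction.

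Suppose next that the rank is $1$. Then $S$ is $\PSU_3(q)$, ${}^2G_2(q)$ or ${}^2B_2(q)$ with $q>2$, and $|\Omega|$ is $q^3+1$, $q^3+1$ or $q^2+1$ respectively. Each $Q_\beta$ is regular on $\Omega\setminus\{\beta\}$, so by \eqref{deep} $P$ has no fixed point. Two distinct groups $Q_\beta$ generate $S$, so $P$ contains none of them, and $\mathcal G=\Omega$. For every $\beta$, then, the $P$-orbit of $\beta$ has length $1$ modulo $p$ and all other orbits have length $0$ modulo $p$. Hence $P$ is transitive, and it is a Frobenius group. Its kernel $J$ has order $|\Omega|$ and is nilpotent by Thompson's theorem.

By Zsigmondy's theorem there is a primitive prime divisor $r$ of $q^6-1$, or of $q^4-1$ in the Suzuki case. It divides $|J|$, so $\Z(J)$ has an element of order $r$. But the centraliser in $Y$ of such an element is a torus, of order at most $q^2-q+1$, $q+\sqrt{3q}+1$ or $q+\sqrt{2q}+1$ respectively (see~\cite{Wil}). This is less than $|J|$, and the claim is proved.

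Conjugate $P$ so that the point given by the claim is $\alpha$, and put $R=P\cap M$. Then (i) holds, and if $R=1$ we are done. Otherwise write $\overline M=M/\Phi(Q)$. We have $\overline R\neq1$ by the claim, and $\overline Q\nleq\overline R$ because $Q\nleq R$. By (P1) and Lemma~\ref{affine}, after conjugating $P$ by an element of $Q$ we have $\overline R\nleq\overline L$, with $\overline R\cap\overline L$ core-free in $\overline L$. This gives (ii). As $\overline L$ is maximal in $\overline M$ and $\Phi(Q)\leq\Phi(M)$, it also gives (iii).
\end{proof}

\begin{theorem}\label{simple}
Every non-abelian simple group $S$ is admissible. If $S$ is of Lie type, then so is every group $Y$ with $S\leq Y\leq\widehat S$.
\end{theorem}
\begin{proof}
Put $Y=S$ if $S$ is not of Lie type. We use induction on $|Y|$. Let $Y\lhd X$. By Lemma~\ref{reduce}(ii) we may assume that $X\leq\Aut(S)$. Lemma~\ref{lines} covers $S=\PSL_2(q)$, including $\Alt(5)$ and $\Alt(6)$, and Lemma~\ref{small} covers $\Sp_{2n}(2)$. We divide the other groups into three cases.

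\emph{Case 1: $S$ is alternating, sporadic, special, ${}^2F_4(2)'$ or $\PSU_5(2)$.} Here $Y=S$. It suffices to find an admissible maximal subgroup $Y_1$ of $S$ which has a unique minimal normal subgroup and whose conjugacy class is $\Aut(S)$-invariant. For then $N_X(Y_1)$ is maximal in $X$ and meets $S$ in $Y_1$, and Lemma~\ref{reduce}(iii) applies.

If $S$ is special with $f>1$, let $Y_1$ be the centraliser of a field automorphism of prime order. This is the group of the same type over a maximal subfield, and it is maximal in $S$ by~\cite{BGL}. Its class is invariant, since $\Aut(S)$ is generated by $S$ and a cyclic group containing that field automorphism. For the remaining groups take $Y_1$ from the following table (see~\cite{Atlas,Wil}, and~\cite{NW} for $F_4(2)$).
\[
\begin{array}{ll|ll|ll}
S&Y_1&S&Y_1&S&Y_1\\\hline
\Alt(n),\ n\geq7&\Alt(n-1)&Co_1&Co_2&HN&\Alt(12)\\
M_{11},M_{12},M_{22},J_1&\PSL_2(11)&Co_2&McL&Ly&G_2(5)\\
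M_{23},HS&M_{22}&Co_3&HS&Th&31{:}15\\
M_{24}&M_{23}&He&7^2{:}\SL_2(7)&\mathbb M&2{\cdot}\mathbb B\\
J_2&\PSU_3(3)&Ru&\Alt(8)&{}^2F_4(2)'&\PSL_2(25)\\
J_3&\PSL_2(17)&O'N&J_1&G_2(3)&\PSL_2(13)\\
J_4&43{:}14&Fi_{22}&{}^2F_4(2)'&F_4(2)&{}^2F_4(2)\\
McL&\PSU_4(3)&Fi_{23}&\Sp_8(2)&\PSU_5(2)&\PSL_2(11)\\
Suz&G_2(4)&Fi_{24}',\mathbb B&Fi_{23}&&
\end{array}
\]
Each $Y_1$ is either quasi-simple or listed in Lemma~\ref{small}. So it has a unique minimal normal subgroup, and it is admissible by induction and Lemma~\ref{reduce}(ii), or by Lemma~\ref{small}.

\emph{Case 2: $S=\POm_8^+(q)$ with $q\leq3$, the group $X$ induces triality on the Dynkin diagram, and $X\cap\widehat S=S$.} Then $Y=S$, and $X/S$ is cyclic of order $3$ or is $\Sym(3)$. By~\cite{Kle}, $X$ has a maximal subgroup meeting $S$ in $G_2(q)$. This group is admissible by induction or Lemma~\ref{small}, so Lemma~\ref{reduce}(iii) applies.

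\emph{Case 3: all other groups of Lie type.} Choose $M=QL$ as before Lemma~\ref{parabolic}. For $\POm_8^+(q)$ use kind (b) if $X$ induces triality. If it does not, use kind (a), for an end node of the diagram fixed by $X$. The $Y$-class of $M$ is then $X$-invariant, unless $S$ is linear and $X$ interchanges points and hyperplanes.

We define a subgroup $X_1$ with $X=YX_1$ and $X_1\cap Y=L$. If the class of $M$ is invariant, put $X_1=N_X(M)\cap N_X(M^-)$, where $M^-$ is the opposite parabolic subgroup with $M\cap M^-=L$. In this case $N_X(M)$ is maximal in $X$ and meets $Y$ in $M$. Also $N_X(M)=QX_1$, since $Q$ is transitive on the parabolic subgroups opposite to $M$. In the exceptional linear case, $L$ is the stabiliser in $Y$ of a point and a complementary hyperplane, and we let $X_1$ be the stabiliser in $X$ of this unordered pair. Then $X_1$ is itself maximal in $X$; see~\cite[Section 3.5]{KL} and~\cite[Chapter 8]{BHR}.

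We show that $(X_1,L)$ is admissible. This is clear in rank $1$. Otherwise use the notation of (P2) and put $C=C_{X_1}(S_0)$, so that $C\cap L=Z$. A core-free subgroup $P$ of $L$ meets $Z$ trivially. Every $p$-element of $PZ=P\times Z$ lies in $P$, and each factor of $S_0$ is the image of a normal subgroup of $L$ generated by $p$-elements. Hence $PZ/Z$ contains no factor of $S_0$.

A family of such images is complemented in $(X_1/C,LC/C)$, by induction if $S_0$ is simple and by Lemma~\ref{lines} otherwise. To see that this lemma applies when $S_0=\PSL_2(q)^3$, note that $X_1$ induces triality and so is transitive on the three factors. Moreover $X\cap\widehat S$ is $S$ or $\widehat S$. As we are not in Case~2, either $q>3$, or $q=3$ and $\widehat S\leq X$. In the latter case $X_1$ contains a Levi subgroup of $\widehat S$, which induces $\PGL_2(3)^3$. So $(X_1,L)$ is admissible by Lemma~\ref{reduce}(ii).

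Now let $(P_k)$ be a non-empty family of non-trivial core-free subgroups of $Y$. Conjugate each one to satisfy Lemma~\ref{parabolic}. In the exceptional linear case $P_k\nleq L$, so $X_1$ and the $P_k$ generate $X$, and Lemma~\ref{reduce}(i) finishes the proof.

In the other cases $N_X(M)$ and the $P_k$ generate $X$. If every $P_k\cap M$ is trivial, take $V=N_X(M)$. If not, then by Lemma~\ref{parabolic}(iii) the subgroup generated by $X_1$ and the $P_k$ contains $MX_1=N_X(M)$, and so is $X$. Lemma~\ref{reduce}(i) again finishes the proof.
\end{proof}

\section{Proofs of the main results}

We first prove Theorem~C for subgroups of a minimal normal subgroup.

\begin{proposition}\label{minimal}
Let $N$ be a minimal normal subgroup of $G$, and let $P\leq N$. If $N$ has a complement in $G$, or if $P$ is core-free in $N$, then $P$ has a lattice complement in $G$.
\end{proposition}
\begin{proof}
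We use induction on $|G|$. We may assume that $P\neq1$, and we may replace $P$ by any conjugate. If $N$ is abelian, then $P$ is not core-free in $N$. So $N$ has a complement, which is a maximal subgroup of $G$ meeting $P$ trivially. Assume from now on that $N$ is non-abelian, and use the notation of Lemma~\ref{induce}.

\emph{Step 1: the result holds if $N$ has a complement $H$ such that $\langle P,H\rangle\cap N$ is subdirect in $N$.} If $\langle P,H\rangle=G$ we are done. Otherwise let $G^*$ be a maximal subgroup containing $\langle P,H\rangle$, and put $N^*=G^*\cap N$. By Lemma~\ref{facts}(ii), $N^*$ is a direct product of diagonal subgroups, and $H$ permutes these transitively. So $N^*$ is a minimal normal subgroup of $G^*$, complemented by $H$. The normal closure of $P$ is $N\nleq G^*$, so $P^g\nleq G^*$ for some $g\in G$. By induction $P^g\cap G^*$ has a lattice complement in $G^*$. This is also a lattice complement of $P^g$ in $G$.

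\emph{Step 2: it suffices to find $V$ as in Lemma~\ref{induce} such that $P\cap V=1$ and some $\rho_k$ maps $\langle P,V\rangle\cap N$ onto $S_1$.} Put $W=\langle P,V\rangle$. Since $V$ is transitive on the factors, $W\cap N$ is subdirect. If $E=1$, then $V$ is a complement of $N$ and Step~1 applies. If $E\neq1$, then $W\cap S_1$ is a non-trivial normal subgroup of $S_1$. Hence $N\leq W$ and $W=G$.

\emph{Step 3: the result holds if $\rho_k(P)\neq S_1$ for all $k$.} Apply Theorem~\ref{simple} in $N_G(S_1)/C_G(S_1)$ to the family $(\rho_k(P))$. Conjugation by $N$ acts on the coordinates independently. So, after replacing $P$ by a conjugate, we obtain $V_1\geq C_G(S_1)$ which meets every $\rho_k(P)$ trivially and generates $N_G(S_1)$ together with them. Let $V$ be given by Lemma~\ref{induce}. Then $P\cap V=1$.

Put $R=\rho_1(\langle P,V\rangle\cap N)$. This subgroup contains $E$, and it is normalised by $N_V(S_1)C_G(S_1)=V_1$. Given $k$, choose $v\in V$ with $S_k^v=S_1$. For $x\in P$ we have $\rho_1(x^v)=\rho_k(x)^{t_kv}$, and $t_kv\in V_1$. So $R$ contains every $\rho_k(P)$. Hence $RV_1=N_G(S_1)$ and $S_1=RE=R$, and Step~2 applies.

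\emph{Step 4: the result holds if $I=\{k:\rho_k(P)=S_1\}$ is non-empty.} If $N$ has a complement, Step~1 applies. So assume that $P$ is core-free in $N$. By Lemma~\ref{facts}(ii), the projection of $P$ to $\prod_{k\in I}S_k$ is a product of diagonal subgroups whose supports partition $I$.

No support is a singleton $\{k\}$. For otherwise the subgroup $P_0$ of elements of $P$ with trivial components in $I\setminus\{k\}$ projects onto $S_k$. The projection of $P_0$ to $\prod_{l\notin I}S_l$ lies in a product of proper subgroups of the $S_l$, so it has no composition factor isomorphic to $S_k$. Its kernel therefore still projects onto $S_k$. This gives $S_k\leq P$, a contradiction.

In each support choose indices $k\neq l$. On $P$ we have $\rho_l=\theta\circ\rho_k$ for some $\theta\in\Aut(S_1)$. Apply Theorem~\ref{simple} in $N_G(S_1)/C_G(S_1)$ to the family of all proper subgroups of $S_1$. We obtain $V_1$ as in Lemma~\ref{induce} such that every proper subgroup of $S_1$ has a conjugate meeting $E$ trivially. In particular $E\neq S_1$. Conjugating $P$ in the coordinates outside $I$ and in the chosen coordinates $l$, we can arrange that $\rho_j(P)\cap E=1$ for all $j\notin I$, and that $\theta(E)\cap E=1$ for each chosen pair.

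Let $x\in P\cap V$. Then $\rho_j(x)=1$ for $j\notin I$. For each chosen pair, $\rho_l(x)\in\theta(E)\cap E=1$, so $x$ is trivial on that whole support. Thus $P\cap V=1$, and Step~2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~C]
We use induction on $r$, the case $r=0$ being trivial. Put $N=G_1$. By Proposition~\ref{minimal}, $U\cap N$ has a lattice complement $H$ in $G$. Then $HN=G$, and $U_1=U\cap H$ meets $N$ trivially. The subgroup $U_1N/N$ of $UN/N$ satisfies the hypothesis with respect to the induced chief series of $G/N$. So it has a lattice complement $K/N$.

Let $V=H\cap K$. Then $U\cap V=U_1\cap K\leq U_1\cap N=1$. Since $VN=K$, the subgroup $\langle U_1,V\rangle$ of $H$ maps onto $G/N$. It also contains $H\cap N$, so it equals $H$. Hence $\langle U,V\rangle\geq\langle U\cap N,H\rangle=G$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Theorem~\ref{old}, every quotient $\overline G$ of $G$ lies in $\B$, so its abelian chief factors are complemented. A chief factor $S^n$ with $S\in\mathcal S$ is also complemented. Indeed, every group between $S$ and $\Aut(S)$ splits over $S$, so Lemma~\ref{induce} can be applied with $E=1$.

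Let $U\leq\overline G$ have all its non-abelian composition factors in $\mathcal S$. If condition (ii) of Theorem~C failed at a chief factor $S^n$ with $S$ non-abelian and $S\notin\mathcal S$, then $S$ would be a composition factor of $U$. So Theorem~C applies, and $U$ has a lattice complement.

For the last assertion, let $S\notin\mathcal S$ be non-abelian simple. Embed $O=\Out(S)$ in $H=\Alt(m)$ for some $m\geq5$, and put $n=|H:O|$. The action on the cosets of $O$ gives the standard embedding of $H$ in $O\wr\Sym(n)$. Let $G$ be the preimage of $H$ in $\Aut(S)\wr\Sym(n)$. Its only chief factors are $N=S^n$ and $G/N\cong H$, both non-abelian, so $G\in\B$. Suppose that $N$ had a complement $C$. The normaliser in $C$ of the first factor is a copy of $O$, and its action on that factor would split $\Aut(S)$ over $S$. Thus $N$, all of whose composition factors are isomorphic to $S$, has no lattice complement.
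\end{proof}

\begin{proof}[Proof of Corollary~\ref{corF}]
If $G\in\FF$, then $G/\Phi(G)N\in\B$. By Theorem~A the image of $U$ in this quotient has a lattice complement, and we take $V$ to be its preimage. Conversely, apply the condition to $U/N=\Phi(G/N)$. Then $V=G$, so $U\leq\Phi(G)N$. The reverse inclusion always holds.
\end{proof}

\begin{proof}[Proof of Theorem~B]
(1) Clearly (a) implies (b). Quotients of $\nc$-groups are $\nc$-groups, so (b) implies (c). By Theorem~C, (c) implies (a). It follows that these three conditions are equivalent and imply (d).

Before treating (d) we make an observation. Suppose that $A=N_1\times\dots\times N_m$ is a direct product of minimal normal subgroups of $G$, that $A$ has a complement $H$, and that $G/A\in\K$. Then $H\prod_{l\neq j}N_l$ complements the chief factor $N_1\cdots N_j/N_1\cdots N_{j-1}$. So $G$ satisfies (c), and $G\in\K$. If $G$ is $\Phi$-free then $\Fast(G)$ is the socle of $G$ by~\cite[Lemma 2.2]{AB}. Hence (d) implies (a).

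(2) By (1) we have $\K=\nc$. This class is closed under quotients, and it is subnormally closed by~\cite[Corollary 1.5]{AB}. Suppose that $G/M,G/N\in\K$ and $M\cap N=1$, and take a chief series of $G$ through $M$. The factors above $M$ are complemented. If $K/L$ is a factor below $M$, then $KN/LN$ has a complement $C/LN$ in $G/LN$, and $C/L$ complements $K/L$. So $G\in\K$ by (1), and $\K$ is a formation. Consequently $\mathfrak N\K$ is a formation too.

Clearly $E_\Phi\K\subseteq\mathfrak N\K$. Conversely, let $G/\F(G)\in\K$. By a theorem of Gasch\"utz, $\F(G)/\Phi(G)$ is a direct product of minimal normal subgroups of $G/\Phi(G)$ and has a complement there. The observation above gives $G/\Phi(G)\in\K$. Thus $\mathfrak N\K=E_\Phi\K$. The latter class is saturated, and it is contained in every saturated formation containing $\K$.
\end{proof}

\begin{remark}
For an individual subgroup the condition in Theorem~C is not necessary. In the Frobenius group of order $20$, a subgroup of order $2$ covers the Frattini chief factor, and yet any Sylow $2$-subgroup not containing it is a lattice complement.
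\end{remark}

\end{document}
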